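\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{myremark}{\par\smallskip$\triangleleft$ Remark:}{$\triangleright$\par\smallskip}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\W}{\mathrm{W}}

\title{A Direct Construction of the Eikonal Function for the Semiclassical Defocusing Davey-Stewartson II Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The WKB method for the direct spectral transform of the defocusing Davey-Stewartson II equation rests on a theorem of Assainova, Klein, McLaughlin, and Miller: a complex eikonal equation in the plane has a global solution when the spectral parameter $k$ is large. We give a short proof of this theorem, with the same hypotheses and constants, that uses neither a fixed-point theorem nor the Cauchy transform. The solution is the Fourier integral of an explicit series in $k^{-1}$ whose convergence follows from one scalar inequality. Uniqueness follows from Plancherel's theorem and holds in a larger class than before. As a by-product we obtain a closed formula for the square of the leading WKB amplitude. We also give a short proof of the same authors' asymptotic formula for the reflection coefficient of a radial potential at $k=0$.
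\end{abstract}
\maketitle

\section{Introduction}
Write $z=x+\ii y$, $\del:=\tfrac12(\del_x-\ii\del_y)$, and $\delbar:=\tfrac12(\del_x+\ii\del_y)$. The semiclassical problem for the defocusing Davey-Stewartson II (DS-II) equation is to describe, as $\epsilon\downarrow0$, the solution of
\begin{equation}
\begin{split}
\ii\epsilon q_t+\epsilon^2(q_{xx}-q_{yy})+2Mq&=0\\
M_{xx}+M_{yy}&=(|q|^2)_{yy}-(|q|^2)_{xx}
\end{split}
\label{eq:DSII}
\end{equation}
that starts from $q=A\ee^{\ii S/\epsilon}$, where the amplitude $A(x,y)>0$ and the real phase $S(x,y)$ are fixed. Assainova, Klein, McLaughlin, and Miller \cite{AKMM} began the analysis of this problem by inverse scattering. The purpose of this paper is to simplify the proof of their main theorem.

\subsection{Direct transform and eikonal problem}
The scattering data for \eqref{eq:DSII} are read off from the solution of
\begin{equation}
\epsilon\delbar\psi_1=\tfrac12q\psi_2,\qquad\epsilon\del\psi_2=\tfrac12\overline{q}\psi_1
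\label{eq:Dirac}
\end{equation}
normalized, for given $k\in\mathbb{C}$, by $\ee^{-kz/\epsilon}(\psi_1,\overline{\psi_2})\to(1,0)$ as $|z|\to\infty$; see \cite{Perry}. Namely, the \emph{reflection coefficient} of the initial data is
\begin{equation}
R_0^\epsilon(k):=2\lim_{|z|\to\infty}z\ee^{-kz/\epsilon}\overline{\psi_2}.
\label{eq:R}
\end{equation}
Inserting $\psi_{1,2}=\ee^{(f\pm\ii S/2)/\epsilon}\phi_{1,2}$ in \eqref{eq:Dirac} and setting $\epsilon=0$ leaves a linear algebraic system for $(\phi_1,\phi_2)$. The vanishing of its determinant and the normalization at infinity lead to the \emph{eikonal problem}
\begin{equation}
(2\delbar f+\ii\delbar S)(2\del f-\ii\del S)=A^2,\qquad
\lim_{|z|\to\infty}\left(f+\tfrac12\ii S-kz\right)=0.
\label{eq:eikonal}
\end{equation}

\subsection{Results and outline of the paper}
Let $\W$ be the Wiener algebra of the plane, whose definition is recalled in Section~\ref{sec:eikonal}. The main theorem of \cite{AKMM} (Theorem 1 there) is the following statement without its last sentence.

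\begin{theorem}
Let $u:=A^2$ belong to $L^p(\mathbb{R}^2)\cap\W$, where $1\le p<2$, and let $S\in C^1(\mathbb{R}^2)$ have $v:=\del S\in\W$. If $B>\|v\|_\W$ and
\begin{equation}
|k|>B+\max\left\{\frac{\|u\|_\W}{4(B-\|v\|_\W)},\ \frac12\sqrt{\|u\|_\W}\right\},
\label{eq:k}
\end{equation}
then exactly one solution $f\in C^1(\mathbb{R}^2)$ of \eqref{eq:eikonal} obeys
\begin{equation}
\left\|\del f-k-\tfrac12\ii\del S\right\|_\W\le B.
\label{eq:ball}
\end{equation}
For this solution, $|2\del f-\ii\del S|\ge2(|k|-B)>0$ everywhere. Moreover, it is the only $C^1$ solution of \eqref{eq:eikonal} with $|2\del f-\ii\del S|>A$ at every point.
\label{thm:main}
\end{theorem}

The proof is given in Section~\ref{sec:global}. In Section~\ref{sec:amplitude} we obtain the square of the leading WKB amplitude from it by a differentiation in $k$. Section~\ref{sec:radial} is independent of the rest and treats the principal result of \cite{AKMM} for small $k$.

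\begin{theorem}
Let $S\equiv0$ and $A=A(r)$, $r=|z|$, where $A$ is continuous and positive on $[0,\infty)$ and $\ln A(r)=-br^\gamma(1+o(1))$ as $r\to\infty$ for some $b,\gamma>0$. Then
\[
R_0^\epsilon(0)=2\left(b^{-1}\ln(\epsilon^{-1})\right)^{1/\gamma}(1+o(1)),\qquad\epsilon\downarrow0.
\]
\label{thm:radial}
\end{theorem}

This contains \cite[Theorem 4]{AKMM}, which also assumes that $A$ is nonincreasing, that $rA(r)$ has a single maximum, and that $\ln A(r)+br^\gamma$ is bounded. We do not address the accuracy of the WKB approximation, which is conjectured in \cite{AKMM}.

\subsubsection{Comparison with the earlier proof}
In \cite[Section 3.1]{AKMM} the eikonal equation is solved for $\delbar f$ and then differentiated. This gives a fixed-point equation with the unknown in a denominator. The reciprocal is estimated in the Wiener norm by a geometric series, one lemma shows that a ball is mapped into itself, and a second lemma shows that the map is a contraction. The function $f$ is recovered by the solid Cauchy transform, with an appeal to \cite[Theorem 4.3.11]{AIM}, and its regularity is checked afterwards. Uniqueness requires passing from an arbitrary solution back to the fixed-point equation.

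We leave the equation in its quadratic form, so that nothing has to be inverted in the Wiener algebra and the coefficients of $k^{-n}$ can be written down. One induction proves both convergence and \eqref{eq:ball}, with no Lipschitz estimate. One absolutely convergent Fourier integral then gives $f$, its regularity, and its behavior at infinity. For uniqueness we subtract two copies of the differential equation. The two terms in the maximum in \eqref{eq:k} are thereby separated: the first gives existence and the second gives uniqueness. Apart from the basic properties of $\W$, the tools are the Hausdorff-Young inequality and Plancherel's theorem.

\subsubsection{Sources of the method and related work}
The choice of the Wiener algebra, and the use of the Beurling transform as an isometry on it, are due to \cite{AKMM}. The closest precedent for our series is \cite[Section 3.3.1]{AKMM}. There the case $S\equiv0$ of the same series is estimated by Catalan numbers and Stirling's formula, while the inversion of $\delbar$ is assumed and uniqueness is not discussed. Bounding partial sums by induction is a standard form of Cauchy's method of majorants. The cutoff argument for uniqueness is the classical Caccioppoli proof of Liouville's theorem for quasiregular maps (see \cite{AIM}), and we give it in full. Obtaining an amplitude by differentiating a phase in a parameter goes back to Van Vleck \cite{VV}. The Riccati equation in Section~\ref{sec:radial} and the upper bound derived from it come from \cite[Section 4]{AKMM}. Our contribution there is the lower bound, where one integration replaces a chain of three barrier functions.

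Later work includes numerical methods for \eqref{eq:Dirac} with small $\epsilon$ \cite{KMS}, large-$|k|$ asymptotics at fixed $\epsilon$ \cite{KSS}, and local parametrizations of solutions of complex eikonal equations \cite{Magnanini}. We know of no proof of Theorem~\ref{thm:main} or Theorem~\ref{thm:radial} later than those in \cite{AKMM}.

\section{The Eikonal Problem}
\label{sec:eikonal}
Write $\xi=\xi_x+\ii\xi_y$ for the Fourier variable. The space $\W$ consists of the functions
\begin{equation}
h(x,y)=\iint_{\mathbb{R}^2}\hat h(\xi)\ee^{\ii(\xi_xx+\xi_yy)}\,\dd\xi_x\,\dd\xi_y
\quad\text{with}\quad\|h\|_\W:=\|\hat h\|_{1}<\infty.
\label{eq:W}
\end{equation}
It is complete, its elements are continuous and vanish at infinity, and
\[
\|h\|_\infty\le\|h\|_\W,\qquad\|h_1h_2\|_\W\le\|h_1\|_\W\|h_2\|_\W.
\]
The operators $\delbar$ and $\del$ multiply $\hat h$ by $\tfrac12\ii\xi$ and $\tfrac12\ii\overline\xi$ respectively. The \emph{Beurling transform} $\mathcal{B}$ is defined on $\W$ as multiplication of $\hat h$ by $\overline\xi/\xi$, so $\|\mathcal{B}h\|_\W=\|h\|_\W$.

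In terms of
\[
g:=f+\tfrac12\ii S-kz\quad\text{and}\quad P:=\del f-\tfrac12\ii\del S=k-\ii v+\del g,
\]
the problem \eqref{eq:eikonal} reads
\begin{equation}
4P\,\delbar g=u,\qquad\lim_{|z|\to\infty}g=0,
\label{eq:g}
\end{equation}
and \eqref{eq:ball} reads $\|P-k\|_\W\le B$. Since $S$ is of class $C^1$, $f$ is of class $C^1$ exactly when $g$ is.

\subsection{Global existence and uniqueness of $f$ for large $|k|$}
\label{sec:global}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The series.} We first construct the function $w$ that will be $\delbar g$. Define $w_n\in\W$ by
\begin{equation}
w_1:=\tfrac14u,\qquad w_{n+1}:=\ii vw_n-\sum_{j=1}^{n-1}w_j\,\mathcal{B}w_{n-j},\quad n\ge1.
\label{eq:recurrence}
\end{equation}
Put $\beta:=B-\|v\|_\W>0$ and $s_N:=\sum_{n=1}^N|k|^{-n}\|w_n\|_\W$, so that $s_0=0$. If $s_N\le\beta$, then \eqref{eq:recurrence} and \eqref{eq:k} give
\begin{equation}
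|k|s_{N+1}\le\tfrac14\|u\|_\W+(\|v\|_\W+s_N)s_N\le\tfrac14\|u\|_\W+B\beta\le|k|\beta.
\label{eq:induction}
\end{equation}
Hence $s_N\le\beta$ for all $N$, and $w:=\sum_{n\ge1}k^{-n}w_n$ converges absolutely in $\W$ with $\|w\|_\W\le\beta$. Multiplying \eqref{eq:recurrence} by $k^{-n}$ and summing gives $kw=\tfrac14u+\ii vw-w\mathcal{B}w$. Thus $P:=k-\ii v+\mathcal{B}w$ satisfies
\begin{equation}
4Pw=u,\qquad\|P-k\|_\W\le B,\qquad|P|\ge|k|-B>0.
\label{eq:P}
\end{equation}

\emph{The Fourier integral.} By \eqref{eq:P}, $w=u/(4P)\in L^p$. The Hausdorff-Young inequality therefore gives $\hat w\in L^{p'}$, where $1/p+1/p'=1$. Since $p<2$, $1/\xi$ is in $L^p$ on the unit disk, so $\hat w/\xi$ is integrable there by H\"older's inequality. It is integrable outside the disk because $\hat w$ is. Define $g$ by \eqref{eq:W} with $\hat g:=2\hat w/(\ii\xi)$. Then $g\in\W$, so $g$ vanishes at infinity. As $|\xi|\hat g$ is integrable too, differentiation under the integral shows that $g\in C^1$, $\delbar g=w$, and $\del g=\mathcal{B}w$. Now \eqref{eq:P} says that $g$ solves \eqref{eq:g} and obeys the stated bounds.

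\emph{Uniqueness.} By \eqref{eq:k}, the number $\theta:=\sqrt{\|u\|_\W}/(2(|k|-B))$ is less than $1$. Since $A\le\sqrt{\|u\|_\W}$, every solution obeying \eqref{eq:ball} has $A\le2\theta|P|<2|P|$. It therefore suffices to prove the last sentence of the theorem. Let $\tilde g$ be a $C^1$ solution of \eqref{eq:g} for which $\tilde P:=k-\ii v+\del\tilde g$ satisfies $2|\tilde P|>A$, and put $h:=g-\tilde g$. Then $\del h=P-\tilde P$, and so
\begin{equation}
|\delbar h|=\left|\frac{u}{4P}-\frac{u}{4\tilde P}\right|
=\frac{A}{2|P|}\cdot\frac{A}{2|\tilde P|}\,|\del h|\le\theta|\del h|.
\label{eq:Beltrami}
\end{equation}
Take a real $\eta\in C_c^\infty(\mathbb{R}^2)$ equal to $1$ on the unit disk, and let $\eta_L(z):=\eta(z/L)$. Plancherel's theorem gives $\|\del(\eta_Lh)\|_2=\|\delbar(\eta_Lh)\|_2$. Expanding both derivatives and using \eqref{eq:Beltrami} and $|\del\eta_L|=|\delbar\eta_L|=\tfrac12|\nabla\eta_L|$, we get
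\[
(1-\theta)\|\eta_L\del h\|_2\le\|h\nabla\eta_L\|_2\le\|\nabla\eta\|_2\sup_{|z|\ge L}|h|,
\]
because $\|\nabla\eta_L\|_2=\|\nabla\eta\|_2$ in two dimensions. The right-hand side tends to zero as $L\to\infty$. Hence $\del h=0$, and $\delbar h=0$ by \eqref{eq:Beltrami}. Since $h$ vanishes at infinity, $h=0$.
\end{proof}

\begin{myremark}
For existence we used only $|k|\ge B+\|u\|_\W/(4\beta)$. The choice $\beta=\tfrac12\sqrt{\|u\|_\W}$ shows that the series yields a solution whenever $|k|\ge\|v\|_\W+\sqrt{\|u\|_\W}$. This includes the case of equality, which \eqref{eq:k} excludes for every $B$.
\end{myremark}

\subsection{The leading-order amplitude}
\label{sec:amplitude}
The leading WKB term is $(\phi_1,\phi_2)=\alpha_0\cdot(2P,A)/(2k)$, where $\alpha_0$ obeys the transport equation $w\,\del(A\alpha_0)+A\,\delbar(P\alpha_0)=0$. Multiplication by $8P\alpha_0/A$ turns this into an equation for $a=\alpha_0^2$:
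\begin{equation}
4\delbar(P^2a)+\del(ua)=0.
\label{eq:transport}
\end{equation}
The proof of \cite[Theorem 2]{AKMM} solves \eqref{eq:transport} by a Neumann series. The solution is in fact already contained in the series for $w$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the function
\[
a=\frac{k^2}{P^2}\,\frac{\del P}{\del k}
\]
is the only distributional solution of \eqref{eq:transport} with $a-1\in\W$.
\end{corollary}

\begin{proof}
The condition \eqref{eq:k} is open and $w$ is a power series in $k^{-1}$, so $\dot w:=\del w/\del k$ exists in $\W$ and $P^2a=k^2(1+\mathcal{B}\dot w)$. A geometric series gives $k/P-1\in\W$, so $a-1\in\W$. Differentiating $4w=u/P$ in $k$ gives $ua=-4k^2\dot w$, and \eqref{eq:transport} follows from $\delbar\mathcal{B}=\del$. If $m\in\W$ is the difference of two solutions, the Fourier transform of \eqref{eq:transport} gives $4P^2m=-\mathcal{B}(um)$. As in \cite{AKMM}, this forces $m=0$, because
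\[
4(|k|-B)^2\|m\|_\W\le4\|P^2m\|_\W\le\|u\|_\W\|m\|_\W.\qedhere
\]
\end{proof}

\subsubsection{Example: Lorentzian amplitude}
For $A=(1+|z|^2)^{-1}$ and $S\equiv0$, the exact solution in \cite{AKMM} has $P=\tfrac12k(1+\sigma)$ with $\sigma:=(1-\overline z^2A^2/k^2)^{1/2}$. Then $\del P/\del k=(1+\sigma)/(2\sigma)$, and the corollary gives $\alpha_0^2=2/(\sigma(1+\sigma))$. This agrees with the formula found there by integrating the transport equation.

\section{Radial Potentials with $S\equiv0$ at $k=0$}
\label{sec:radial}
In this section $A$ is as in Theorem~\ref{thm:radial} and $z=r\ee^{\ii\varphi}$.

\subsection{Reduction to a Riccati equation}
Since $A$ is only continuous, we start from the Volterra system
\[
y_1(r)=1+\frac1\epsilon\int_0^rA(t)y_2(t)\,\dd t,\qquad
y_2(r)=\frac1\epsilon\int_0^r\frac tr\,A(t)y_1(t)\,\dd t.
\]
The $n$th term of its iteration series is nonnegative and at most $(\epsilon^{-1}\int_0^rA\,\dd t)^n/n!$. Hence there is a bounded continuous solution, with $y_2\ge0$ and with $y_1$ increasing to a limit $c\ge1$. As $r\downarrow0$, $y_1'$ tends to zero, while $y_2'$ and $y_2/r$ both tend to $A(0)/(2\epsilon)$. It follows that $(\psi_1,\psi_2):=c^{-1}(y_1,\ee^{\ii\varphi}y_2)$ is of class $C^1$ on the plane. It tends to $(1,0)$ at infinity, and it solves \eqref{eq:Dirac} because $\delbar y_1=\tfrac12\ee^{\ii\varphi}y_1'$ and $\del(\ee^{\ii\varphi}y_2)=(ry_2)'/(2r)$. So it is the normalized solution\footnote{The uniqueness presupposed in \eqref{eq:R} follows from Vekua's Liouville theorem \cite{Vekua}: a $C^1$ function $m$ that vanishes at infinity and satisfies $|\delbar m|\le V|m|$ with $V\in L^1\cap L^\infty$ is zero. Apply it to $\psi_1\pm\overline{\psi_2}$ for the difference of two solutions, with $V=A/(2\epsilon)$.} at $k=0$. The function $Q:=ry_2/y_1\ge0$ therefore satisfies
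\begin{equation}
\epsilon Q'=A(r)\left(r-\frac{Q^2}{r}\right),\qquad Q(0)=0,\qquad
\rho:=\lim_{r\to\infty}Q(r)=\tfrac12R_0^\epsilon(0).
\label{eq:Riccati}
\end{equation}

\subsection{Asymptotic analysis}
The idea is to compare $Q$ with its own limit $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Since $Q(0)=0$ and $Q'<0$ wherever $Q>r$, we have $Q\le r$ throughout. Hence $Q'\ge0$ and $Q\le\rho$. Thus $0\le Q^2/r\le\rho$, and \eqref{eq:Riccati} gives
\[
(r-\rho)A(r)\le\epsilon Q'(r)\le rA(r).
\]
Integrate the first inequality over $(\rho,\infty)$ and the second over $(s,\infty)$, for any $s\ge0$. As $Q(\rho)\ge0$ and $Q(s)\le s$, the result is
\begin{equation}
\frac1\epsilon\int_\rho^\infty(r-\rho)A(r)\,\dd r\le\rho\le s+\frac1\epsilon\int_s^\infty rA(r)\,\dd r.
\label{eq:bounds}
\end{equation}

Let $\Lambda:=\ln(\epsilon^{-1})>0$. Fix $b'\in(0,b)$ and take $s=(\Lambda/b')^{1/\gamma}$. Then $\epsilon^{-1}\le\ee^{b'r^\gamma}$ for $r\ge s$, so
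\[
\rho\le(\Lambda/b')^{1/\gamma}+\int_0^\infty rA(r)\ee^{b'r^\gamma}\,\dd r.
\]
The integral is finite and independent of $\epsilon$. Since $b'<b$ is arbitrary, $\rho\le(\Lambda/b)^{1/\gamma}(1+o(1))$.

Next, restrict the left-hand integral in \eqref{eq:bounds} to $[\rho,\rho+1]$, and let $r_*$ minimize $A$ on this interval. Then $A(r_*)\le2\epsilon\rho=O(\epsilon\Lambda^{1/\gamma})$. As $A$ is continuous and positive, $r_*\to\infty$ when $\epsilon\downarrow0$, and taking logarithms gives $br_*^\gamma\ge\Lambda(1+o(1))$. Hence $\rho\ge r_*-1\ge(\Lambda/b)^{1/\gamma}(1+o(1))$.
\end{proof}

\end{document}
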